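\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbR}{\mathbb R}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oG}{\overline G}
\newcommand{\oE}{\overline E}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
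\numberwithin{equation}{section}

\begin{document}

\title[The Lieb--Liniger gas and the moduli spaces of curves]{The Lieb--Liniger gas, a quantum DR hierarchy and the moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum double ramification (DR) hierarchies attach commuting operators to a cohomological field theory (CohFT). A recent conjecture of Buryak and Hernandez Rodriguez compares one of them with the quantum Benjamin--Ono hierarchy. We connect this geometry with the Lieb--Liniger Bose gas, that is, with the quantum nonlinear Schr\"odinger equation. We show that the resolvent of Lieb's integral equation defines a Givental $R$-matrix. At every repulsive coupling and every density, we prove that the partition function of the gas on a large torus, with arbitrary insertions of conserved charges, has a complete asymptotic expansion. This expansion is the genus expansion of an explicit CohFT built from holomorphic and antiholomorphic maps to an elliptic curve, and its coefficients are quasimodular. The low-lying levels are given to all orders by the series that gives the spectrum of a rank $2$ quantum DR hierarchy, after a Wick rotation of the left-moving excitations.
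\end{abstract}


\maketitle

\section{Introduction}

Since Witten's conjecture~\cite{Wit91} and its proof by Kontsevich~\cite{Kon92}, intersection numbers on the moduli spaces $\oM_{g,n}$ of stable curves have been known to solve classical integrable hierarchies. The \emph{double ramification (DR) cycles} produce such a hierarchy from any \emph{cohomological field theory (CohFT)}~\cite{Bur15}, and Buryak and Rossi quantized it~\cite{BR16}. The resulting operators are defined by geometry alone, so one would like to know how they are related to the quantum integrable models of physics. Buryak and Hernandez Rodriguez~\cite{BH26} took up this question for the Hodge CohFT. They conjectured, and verified for the first Hamiltonians, that the deep water limit of the quantum ILW hierarchy gives the quantum Benjamin--Ono hierarchy of Nazarov and Sklyanin~\cite{NS13}.

\medskip

Here we consider the same question for the basic model of the Bethe ansatz, the \emph{Lieb--Liniger gas}~\cite{LL63}. It consists of $N$ bosons on a circle of length $L$ with the Hamiltonian
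\begin{equation}\label{eq:H}
H=-\sum_{j=1}^N\frac{\d^2}{\d y_j^2}+2c\sum_{j<k}\delta(y_j-y_k),\qquad c>0.
\end{equation}
When $L\to\infty$ at fixed density, the $1/L$ corrections to its low-lying levels are those of a free boson~\cite{KBI93}. We show that the complete expansion in $1/L$ is a genus expansion.

\medskip

A direct comparison with a quantum DR hierarchy meets an obstacle. All the excitations of such a hierarchy carry positive momentum, whereas the gas has two Fermi points, whose excitations move in opposite directions. Our way around this is borrowed from Gross and Taylor~\cite{GT93}, who described two-dimensional Yang--Mills theory at large rank by holomorphic and antiholomorphic covers (see~\cite{Dij95} for the holomorphic half on a torus). For the gas, the covers are joined at nodes, and the weight of a node comes from the resolvent of Lieb's integral equation.

\medskip

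For every coupling $c>0$ and every density, we prove the following.
\begin{enumerate}
\item The resolvent of Lieb's equation defines an $R$-matrix (Proposition~\ref{prop:R}). It gives a CohFT $\Xi$ of rank $2$, and a CohFT $\Omega$ which couples the Gromov--Witten theories of an elliptic curve and of its complex conjugate.

\smallskip

\item The torus partition function of the gas, with any insertions of conserved charges, has a complete asymptotic expansion. It equals the stationary potential of $\Omega$, with genus parameter $2\pi/L$, and its coefficients are quasimodular (Theorem~\ref{thm:main}).

\smallskip

\item One explicit series gives both the low-lying eigenvalues of all the conserved charges of the gas and the eigenvalues of the quantum DR hierarchy of $\Xi$. The two cases differ by a Wick rotation of the left-moving excitations (Theorem~\ref{thm:levels}).
\end{enumerate}
The comparison in (3) concerns spectra: we do not identify local operators of the gas with DR densities. We also make no claim about the conjecture of~\cite{BH26} itself.

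\medskip

Several ingredients have a history. Expanding Bethe equations by means of a counting function is a standard method; see~\cite{GJS18}, and~\cite{Koz18} for a rigorous expansion to all orders in the XXZ chain. Differential identities for Lieb's equation are used in~\cite{Ris22}, and the classical integrability of the hydrodynamics of the gas is studied in~\cite{Bul17}. On the geometric side we rely on the Gromov--Witten theory of curves~\cite{OP06a,OP06b} in the form given by Buryak~\cite{Bur22}. The cancellation of loops in Section~\ref{sec:trees} is of the kind familiar from nonabelian localization~\cite{Wit92}. Quasimodularity of traces of quantum KdV and ILW Hamiltonians was proved in~\cite{vIR24}, which also records Zagier's suggestion that the quantum KdV eigenvalues are shifted symmetric functions. We are not aware of an earlier relation between the gas and the moduli spaces of curves.

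\medskip

\section{The gas, its CohFTs and our theorems}

\subsection{The action of $R$-matrices}

We use CohFTs with unit and Givental's action on them~\cite{Giv01} in the conventions of~\cite[Section~2]{PPZ15}, with the usual signs for odd classes. Let $W$ be a CohFT on a space $V$ with metric $\eta$ and unit $\one$. Its partition function is
$$
Z^W(\bt):=\exp\bigg(\sum_{2g-2+n>0}\frac{h^{2g-2}}{n!}\int_{\oM_{g,n}}W_{g,n}\big(\bt(\psi_1),\ldots,\bt(\psi_n)\big)\bigg),\qquad \bt(z)=\sum_{k\ge0}\bt_kz^k.
$$
A series $R\in\mathrm{Id}+z\operatorname{End}(V)[[z]]$, with inverse $S$, is an \emph{$R$-matrix} if
$$
\sfV(z,w):=\frac{\eta^{-1}-(S(z)\otimes S(w))\eta^{-1}}{z+w}
$$
is a power series. Put $T(z):=z(\one-S(z)\one)$. The CohFT $R.W$ is a sum over stable graphs with~$W$ at the vertices, $\sfV$ on the edges, $S$ on the legs, and any number of additional legs carrying~$T$. On partition functions this reads
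\begin{equation}\label{eq:Givental}
Z^{R.W}(\bt)=\Big(e^{\frac{h^2}{2}\sfV(\d,\d)}Z^W\Big)(T+S\bt),
\end{equation}
where $\sfV(\d,\d)$ pairs the coefficient of $z^kw^l$ in $\sfV$ with $\frac{\d}{\d\bt_k}\otimes\frac{\d}{\d\bt_l}$.

\medskip

\subsection{The Lieb--Liniger gas}

Put
$$
h:=\frac{2\pi}{L},\qquad k_F:=\frac{hN}{2},\qquad \theta(x):=\frac1\pi\arctan\frac xc,\qquad K:=\theta'.
$$
From now on $c$ and $k_F$ are fixed and $N\to\infty$, so that $h\to0$. By~\cite{LL63,YY69,Dor93}, the operator~\eqref{eq:H} on symmetric functions has an orthogonal eigenbasis indexed by the sequences $n_1>\cdots>n_N$ in $\mbZ+\frac{N+1}{2}$. The \emph{rapidities} $x_1,\ldots,x_N$ of an eigenvector form the unique real solution of the Bethe equations
\begin{equation}\label{eq:Bethe}
x_j+h\sum_{k=1}^N\theta(x_j-x_k)=hn_j.
\end{equation}
For a function $F$ on $\mbR$, the \emph{conserved charge} $I_F$ acts on this eigenvector by $\sum_jF(x_j)$. The energy is $H=I_{x^2}$, and the momentum is $P=I_x=h\sum n_j$.

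\medskip

For partitions $\lambda^+,\lambda^-$ with $|\lambda^+|+|\lambda^-|<N/2$, the \emph{state $(\lambda^+,\lambda^-)$} is given by
$$
n_j=\tfrac{N+1}{2}-j+\lambda^+_j-\lambda^-_{N+1-j}.
$$
The ground state is $(\emptyset,\emptyset)$. The Galilean boost $n_j\mapsto n_j+1$ adds $h$ to all the rapidities and~$2k_F$ to the momentum. We therefore only consider the window $|P|<k_F$.

\medskip

\subsection{The $R$-matrix of Lieb's equation}

Let $B>0$. Since $K>0$ and $\int_\mbR K=1$, for every smooth function $f$ on $\mbR$ there is a unique smooth function $f^\dr$ on $\mbR$ with
$$
f^\dr(x)-\int_{-B}^BK(x-y)f^\dr(y)\,dy=f(x).
$$
It is given by the Neumann series. We have $f^\dr(x)=f(x)+\int_{-B}^B\mcR(x,y)f(y)\,dy$, where the \emph{resolvent} $\mcR(\cdot,y):=K(\cdot-y)^\dr$ is symmetric and has bounded derivatives of all orders on $\mbR^2$. Let $\rho:=1^\dr\ge1$. The integral $\int_{-B}^B\rho$ increases continuously from $0$ to $\infty$ with $B$, and we fix~$B$ by $\int_{-B}^B\rho=2k_F$. Put
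$$
\zeta:=\rho(B)=\rho(-B),\qquad v_s:=2x^\dr(B)/\zeta.
$$
The number $v_s$ is the velocity of sound. Its positivity is checked in Section~\ref{sec:trace}.

\medskip

The indices $a,b$ will run over $\{+,-\}=\{\pm1\}$. Consider
$$
V:=\mbC e_+\oplus\mbC e_-,\qquad\eta(e_a,e_b):=a\,\delta_{ab},\qquad\one:=\zeta(e_++e_-).
$$
For $t\in V[[z]]$ we write $t=\sum t_{a,k}z^ke_a$. For a smooth function $f$, let
$$
\widehat f(z):=\sum_{a,k}f^{(k)}(aB)z^ke_a,\qquad \bv(f):=\sum_af^\dr(aB)e_a.
$$
Define $S(z)\in\operatorname{End}(V)[[z]]$ by
$$
S(z)e_b:=e_b-b\,A_b(z),\qquad A_b(z):=z\,\widehat{\mcR(\cdot,bB)}(z).
$$

\begin{proposition}\label{prop:R}
The series $R:=S^{-1}$ is an $R$-matrix. Moreover,
\begin{align}
\sfV(z,w)&=\sum_{a,b,k,l}\d_x^k\d_y^l\mcR(aB,bB)\,z^kw^l\,e_a\otimes e_b,\label{eq:edge}\\
\widehat{f^\dr}(z)&=S(z)\sum_{k\ge0}z^k\,\bv(f^{(k)}).\label{eq:leg}
\end{align}
In particular, $\widehat\rho=S\one$.
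\end{proposition}
\begin{proof}
Differentiating the equation for $f^\dr$ and integrating by parts, we obtain
\begin{equation}\label{eq:derivative}
(f^\dr)'=(f')^\dr-\sum_bb\,\mcR(\cdot,bB)f^\dr(bB).
\end{equation}
Since $\widehat g(z)=\widehat g(0)+z\widehat{g'}(z)$ for every $g$, this gives $\widehat{f^\dr}=S\,\bv(f)+z\,\widehat{(f')^\dr}$. Iteration proves~\eqref{eq:leg}.

\medskip

For $f=K(\cdot-y)$, equation~\eqref{eq:derivative} becomes
$$
(\d_x+\d_y)\mcR(x,y)=-\sum_bb\,\mcR(x,bB)\mcR(bB,y).
$$
Hence the right-hand side of~\eqref{eq:edge}, multiplied by $z+w$, equals
$$
\sum_b\big(A_b(z)\otimes e_b+e_b\otimes A_b(w)-b\,A_b(z)\otimes A_b(w)\big).
$$
Since $\eta^{-1}=\sum_bb\,e_b\otimes e_b$, this is $\eta^{-1}-(S(z)\otimes S(w))\eta^{-1}$.
\end{proof}

\medskip

To a smooth function $F$ we attach an insertion and a normalized charge:
$$
t_F(z):=\sum_{k\ge0}z^k\,\bv(F^{(k+1)}),\qquad I^\bullet_F:=h^{-1}I_F-h^{-2}\int_{-B}^BF\rho\,dx.
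$$
By~\eqref{eq:leg}, we have $St_F=\widehat{(F')^\dr}$. For example,
$$
t_x=\one,\qquad t_{x^2}=2z\one+\zeta v_s(e_+-e_-).
$$

\medskip

\subsection{Two CohFTs and a quantum hierarchy}

Let $\Xi^{\mathrm{top}}_{g,n}(e_a,\ldots,e_a):=a^{g-1}\zeta^{2-2g-n}$, with value zero on mixed arguments and a sum over $a$ when $n=0$. This is a topological field theory on $(V,\eta,\one)$. Our first CohFT is
$$
\Xi:=R.\Xi^{\mathrm{top}}.
$$
Its quantum DR hierarchy~\cite{BR16} acts on polynomials in the variables $p^a_{-m}$, $m\ge1$, where $\deg p^a_{-m}=m$. We write $i\hbar=h^2$ and $p^a_m:=a\,m\,h^2\,\d/\d p^a_{-m}$ for $m\ge1$. With the dispersion parameter and the zero modes set to zero, and with the constant terms kept, the Hamiltonians are
$$
\oG_t:=\sum_{2g-1+n>0}\frac{h^{2g}}{n!}\sum_{\substack{m_i\ne0,\ a_i\\\sum m_i=0}}\bigg(\int_{\oM_{g,n+1}}\DR_g(0,m_1,\ldots,m_n)\,\Xi_{g,n+1}\big(t(\psi_1),e_{a_1},\ldots,e_{a_n}\big)\bigg):p^{a_1}_{m_1}\cdots p^{a_n}_{m_n}:,
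$$
where $t\in V[[z]]$. They commute with each other and preserve the degree.

\medskip

Let $E$ be an elliptic curve and $\pt\in H^2(E)$ the class of a point. The conjugate curve $\oE$ has the same cohomology ring, and $\int_{\oE}=-\int_E$. Denote by $\mcC^+_{g,n,d}$ and $\mcC^-_{g,n,d}$ the Gromov--Witten classes of degree $d$ of $E$ and $\oE$. On the space $H^*(E)\otimes V$, with metric $\int_E\otimes\,\eta$ and unit $1\otimes\one$, define a CohFT $W$ by
$$
W_{g,n}(\gamma_1\otimes e_a,\ldots,\gamma_n\otimes e_a):=\zeta^{2-2g-n}\sum_{d\ge0}q_a^d\,\mcC^a_{g,n,d}(\gamma_1,\ldots,\gamma_n),
$$
with the same conventions as for $\Xi^{\mathrm{top}}$. Our second CohFT is
$$
\Omega:=(\mathrm{Id}\otimes R).W.
$$
Its \emph{stationary potential} is
\begin{equation}\label{eq:stationary}
\mcZ^\Omega(t):=\frac{Z^\Omega(\pt\otimes t)}{\prod_{m\ge1}(1-q_+^m)(1-q_-^m)},\qquad t\in V[[z]].
\end{equation}
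The denominator accounts for the unstable case $(g,n)=(1,0)$.

\medskip

\subsection{Theorems}

\begin{theorem}\label{thm:main}
Let $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and let $F_1,\ldots,F_n$, $n\ge0$, be smooth functions of polynomial growth. As $N\to\infty$, we have the asymptotic expansion, to all orders in $h$,
\begin{equation}\label{eq:main}
\Tr_{|P|<k_F}\Big(I^\bullet_{F_1}\cdots I^\bullet_{F_n}\,e^{2\pi i\tau_1I^\bullet_x-\frac{2\pi\tau_2}{v_s}I^\bullet_{x^2}}\Big)\sim\big(\d_{t_{F_1}}\cdots\d_{t_{F_n}}\mcZ^\Omega\big)\Big(-\frac{2\pi\tau_2}{v_s}t_{x^2}\Big)\Big|_{q_\pm=e^{\pm2\pi i\tau_1}}.
\end{equation}
For $n=0$, the logarithm of the trace has an expansion of the form
\begin{equation}\label{eq:free energy}
-2\log\Big|q^{1/24}\prod_{m\ge1}(1-q^m)\Big|+\sum_{g\ge2}h^{2g-2}\sum_{r=1}^{2g-2}\tau_2^r\,\mathcal F_{g,r}(\tau),\qquad q:=e^{2\pi i\tau}.
\end{equation}
Here $\mathcal F_{g,r}$ is a finite sum of products $f_1(\tau)\overline{f_2(\tau)}$, where $f_1$ and $f_2$ are quasimodular forms for $\mathrm{SL}_2(\mbZ)$ of total weight $2g-2+2r$.
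\end{theorem}

On the right-hand side of~\eqref{eq:main}, $\d_t$ is the derivative in the direction $t$. The coefficient of each monomial in $h,q_+,q_-$ is an entire function of finitely many $t_{a,k}$, and for each power of $h$ the sum over the powers of $q_\pm$ converges at the indicated point. This will be clear from the proof.

\medskip

Every element of $V[[z]]$ has the form $t_F$. Indeed, by Borel's lemma we can choose $(F')^\dr$ to be a compactly supported function with prescribed Taylor series at $\pm B$. So all the stationary correlators of $\Omega$ are seen by the gas.

\medskip

To describe individual levels, define the shifted symmetric functions $Q_k$ by
$$
\sum_{k\ge0}Q_k(\lambda)z^k:=\frac{z}{e^{z/2}-e^{-z/2}}+z\sum_{j\ge1}\Big(e^{z(\lambda_j-j+\frac12)}-e^{z(-j+\frac12)}\Big).
$$
Thus $Q_0=1$, $Q_1=0$ and $Q_2=|\lambda|-\frac1{24}$. Let $s_{a,k}$, $k\ge2$, be variables of weight $k$. In Section~\ref{sec:trees} we define a series
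$$
\mcE(t;s)=\sum_{r\ge2}\mcE_r(t;s),
$$
where $\mcE_r$ is linear in $t$ and is a polynomial of weight $r$ in $s$. We will use two substitutions:
\begin{align}
s_{+,k}&=h^kQ_k(\lambda^+),& s_{-,k}&=(-h)^kQ_k(\lambda^-),\label{eq:sLL}\\
s_{+,k}&=h^kQ_k(\lambda^+),& s_{-,k}&=(ih)^kQ_k(\lambda^-).\label{eq:sDR}
\end{align}

\begin{theorem}\label{thm:levels}{\ }
\begin{enumerate}
\item Let $F$ be smooth and $M\ge2$. Put $\epsilon:=h(1+|\lambda^+|+|\lambda^-|)$. Uniformly for sufficiently small~$\epsilon$, the eigenvalue of $hI_F$ on the state $(\lambda^+,\lambda^-)$ is
$$
\int_{-B}^BF\rho\,dx+\sum_{r<M}\mcE_r(t_F;s)+O(\epsilon^M),
$$
where $s$ is given by~\eqref{eq:sLL}.

\smallskip

\item The eigenvalues of $\oG_t$ on polynomials of degree $d$, counted with algebraic multiplicities, are the series $\mcE(t;s)$, where $s$ is given by~\eqref{eq:sDR} and $|\lambda^+|+|\lambda^-|=d$.
\end{enumerate}
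\end{theorem}

\medskip

\section{The series $\mcE$ and the stationary potentials}\label{sec:trees}

\subsection{A sum over trees}

For scalar variables $t_0,t_1,\ldots$, consider the genus $0$ potential
$$
\sfF(t):=\sum_{n\ge3}\frac{\zeta^{2-n}}{n!}\int_{\oM_{0,n}}\prod_{i=1}^n\Big(\sum_kt_k\psi_i^k\Big).
$$
Let $X(y)$ be the inverse function of $\zeta x-\sum t_kx^k/k!$. The standard genus $0$ formula is
$$
\frac{\d^2\sfF}{\d t_0\d t_k}=\frac{X(0)^{k+1}}{(k+1)!}.
$$
Adding $y$ to $t_0$ replaces $X(0)$ by $X(y)$. Also, $\d\sfF/\d t_k$ vanishes at $t_0=0$ by degree counting. Now take $t\in V[[z]]$, put $t_a:=(t_{a,0},t_{a,1},\ldots)$, and let $X_a$ be the function $X$ for $t_a$. Define
$$
\Phi(t;s):=\sum_aa\bigg(\sfF(t_a)+\sum_{j\ge2}s_{a,j}\frac{\d^j\sfF(t_a)}{\d t_{a,0}^j}\bigg).
$$
By the preceding remarks,
\begin{equation}\label{eq:dPhi}
\frac{\d\Phi}{\d t_{a,k}}=a\bigg(\int_{-t_{a,0}}^0\frac{X_a(y)^{k+1}}{(k+1)!}\,dy+\sum_{j\ge2}s_{a,j}\frac{d^{j-1}}{dy^{j-1}}\frac{X_a(y)^{k+1}}{(k+1)!}\bigg|_{y=0}\bigg).
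\end{equation}

\medskip

Consider Feynman graphs whose vertices are the Taylor coefficients of $\Phi$, whose edges carry~$\sfV$, and which have any number of legs carrying $T$. Let $w_{a,k}$ be the sum over the trees with one more leg, the root, which carries $z^ke_a$. As usual, a graph is weighted by the inverse order of its automorphism group.

\medskip

This sum is well defined. Give a vertex the weight $j$ if it carries $s_{a,j}$, and the weight $j=0$ if it comes from $\sfF$ itself. If it has $n$ half-edges, the powers of $z$ on them add up to $n+j-3$. For a rooted tree of total weight $r$ with $\nu$ vertices and $\mu$ legs carrying $T$, all these powers therefore add up to $r-1-\nu+\mu$. Since $T=O(z^2)$, we get
\begin{equation}\label{eq:finite}
k+\nu+\mu\le r-1.
\end{equation}
So only finitely many trees contribute in each weight, and $w_{a,k}$ has only terms of weight at least $k+2$. Removing the vertex adjacent to the root and using~\eqref{eq:edge}, we obtain
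\begin{equation}\label{eq:fixed point}
w_{a,k}=\frac{\d\Phi}{\d t_{a,k}}(t^*;s),\qquad t^*_{a,k}:=T_{a,k}+\sum_{b,l}\d_x^k\d_y^l\mcR(aB,bB)\,w_{b,l}.
\end{equation}
We define
$$
\mcE(t;s):=\sum_{a,k}w_{a,k}\,(St)_{a,k}.
$$
By~\eqref{eq:dPhi}, the leading term is
\begin{equation}\label{eq:E2}
\mcE_2(t;s)=\zeta^{-1}\sum_aa\,s_{a,2}\,t_{a,0}.
\end{equation}

\medskip

For example, put $u:=(F')^\dr/\rho$, $D:=\rho^{-1}\frac{d}{dx}$ and $\phi(x):=\zeta^{-1}\sum_bb\,s_{b,2}\mcR(x,bB)$. One iteration of~\eqref{eq:fixed point} gives
$$
(\mcE_2+\mcE_3+\mcE_4)(t_F;s)=\sum_aa\Big(s_{a,2}u+s_{a,3}Du+s_{a,4}D^2u+s_{a,2}D(\phi u)+\tfrac12\phi^2u\Big)\Big|_{x=aB}.
$$
For $F=x^2$, this determines the low-lying energies up to $O(L^{-4})$.

\medskip

\subsection{The stationary potentials}

Let $\mcC:=\sum_dq^d\mcC^+_d$ be the Gromov--Witten CohFT of $E$. Define $\mcZ^{\mcC\otimes\Xi}$ as in~\eqref{eq:stationary}, with $q_+=q_-=q$.

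\begin{proposition}\label{prop:localization}
With $s$ given by~\eqref{eq:sLL}, we have
$$
\mcZ^\Omega(t)=\sum_{\lambda^+,\lambda^-}q_+^{|\lambda^+|}q_-^{|\lambda^-|}e^{h^{-2}\mcE(t;s)}.
$$
With $s$ given by~\eqref{eq:sDR}, the same sum at $q_+=q_-=q$ equals $\mcZ^{\mcC\otimes\Xi}(t)$.
\end{proposition}
\begin{proof}
We first recall the Gromov--Witten potential $\sum h^{2g-2}\mathcal F_g$ of $E$. Rational curves map to~$E$ with degree zero, so descendants and ancestors agree. Let $\sfF_1$ be $\sfF$ at $\zeta=1$. We use three known facts.
\begin{itemize}
\item In genus $0$, we have $\mathcal F_0(\bt)=\int_E\sfF_1(\bt)$. Here the $\bt_k$ are general even elements of $H^*(E)$ with coefficients in a Grassmann algebra.

\smallskip

\item By~\cite[Theorem~2.1]{Bur22} and the divisor equation, $\mathcal F_g(\bt)$ for $g\ge1$ is the stationary potential of genus $g$ in which the variable of $\tau_k(\pt)$ is replaced by $\int_E(\d_{t_0}^{k+2}\sfF_1)(\bt)$.

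\smallskip

\item By~\cite{OP06a}, the disconnected invariant $\langle\prod_i\tau_{k_i}(\pt)\rangle_d$ equals $\sum_{|\lambda|=d}\prod_iQ_{k_i+2}(\lambda)$. Its genus is given by $2g-2=\sum k_i$.
\end{itemize}
Together they say that
\begin{equation}\label{eq:elliptic}
\exp\Big(\sum_{g\ge0}h^{2g-2}\mathcal F_g(\bt)\Big)=\sum_\lambda q^{|\lambda|}\exp\Big(h^{-2}\int_E\sum_{j\ge0}h^jQ_j(\lambda)(\d_{t_0}^j\sfF_1)(\bt)\Big).
\end{equation}

\medskip

The factor $\zeta^{2-2g-n}$ in $W$ replaces $(\bt,h)$ by $(\bt/\zeta,h/\zeta)$, which turns $\sfF_1$ into $\sfF$ in~\eqref{eq:elliptic}. For $\oE$ the integral changes sign, and we may also replace $h$ by $-h$ because the left-hand side is even in~$h$. Therefore
\begin{equation}\label{eq:seed}
\frac{Z^W(\bt)}{\prod_{m\ge1}(1-q_+^m)(1-q_-^m)}=\sum_{\lambda^+,\lambda^-}q_+^{|\lambda^+|}q_-^{|\lambda^-|}\exp\Big(h^{-2}\int_E\Phi(\bt;s)\Big),
\end{equation}
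with $s$ given by~\eqref{eq:sLL}.

\medskip

Apply~\eqref{eq:Givental} to each summand of~\eqref{eq:seed}. By Wick's theorem, we get the exponential of a sum over connected graphs. The count that gave~\eqref{eq:finite} shows that this sum is finite in each order in~$h$ and~$t$. Each vertex is a Taylor coefficient of $\Phi$ times the map $\gamma_1\otimes\cdots\otimes\gamma_n\mapsto\int_E\gamma_1\cdots\gamma_n$. Each edge is $\sfV$ times the diagonal class of $E$. So the contribution of a connected graph is its scalar Feynman weight multiplied by
$$
\int_Ee(E)^{b_1}\cdot\pt^{\,n}.
$$
Here $b_1$ is the first Betti number of the graph, $e(E)$ is the Euler class, and $n$ is the number of legs carrying $\pt\otimes St$. Since $e(E)=0$, this factor is $1$ for $b_1=0$ and $n=1$, and it vanishes otherwise. The surviving graphs are the rooted trees, and they sum to $h^{-2}\mcE(t;s)$. This proves the first formula.

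\medskip

The CohFT axioms for $\mcC$ and the projection formula give $\mcC\otimes\Xi=(\mathrm{Id}\otimes R).(\mcC\otimes\Xi^{\mathrm{top}})$. On the summand $e_-$, the factor $(-1)^{g-1}$ in $\Xi^{\mathrm{top}}$ replaces $h$ by $ih$ in~\eqref{eq:elliptic}. So~\eqref{eq:seed} holds for $\mcC\otimes\Xi^{\mathrm{top}}$, with $q_\pm=q$ and with $s$ given by~\eqref{eq:sDR}. The rest of the argument is unchanged.
\end{proof}

\medskip

\section{Proof of Theorem~\ref{thm:levels}}

\subsection{The levels of the gas}

Let $s$ be given by~\eqref{eq:sLL}. The definition of $Q_k$ gives $s_{a,k}=O(\epsilon^k)$. We use the series $w_{a,k}$ to construct an approximate solution of~\eqref{eq:Bethe}. In this subsection, $w_{a,k}$ denotes the truncation to weights less than $M$, so only finitely many $w_{a,k}$ are nonzero.

\medskip

\underline{The counting function}. Put
$$
\xi_0(x):=\int_0^x\rho\,dy=x+\int_{-B}^B\theta(x-y)\rho(y)\,dy,\qquad \xi(x):=\xi_0(x)-\sum_{b,l}w_{b,l}\,\d_y^l\mcR(x,bB).
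$$
The two expressions for $\xi_0$ agree because they are odd and have the same derivative. We have $\xi_0(aB)=ak_F$ and $\xi_0'\ge1$. So for small $\epsilon$ the function $\xi$ is a diffeomorphism of $\mbR$. Let $X:=\xi^{-1}$ and $\tilde x_j:=X(hn_j)$. These points stay in a fixed compact interval.

\medskip

Since $z\widehat\rho=z\one-T$, the second equation in~\eqref{eq:fixed point} says that
\begin{equation}\label{eq:Taylor}
\text{the Taylor series of }\xi(aB+x)-ak_F\text{ is }\zeta x-\sum_kt^*_{a,k}\frac{x^k}{k!},
\end{equation}
modulo terms of weight at least $M$.

\medskip

\underline{Sums over the approximate rapidities}. For a smooth function $g$, we have
\begin{equation}\label{eq:EM}
h\sum_{j=1}^Ng(hn_j)=\int_{-k_F}^{k_F}g\,dy+\sum_aa\sum_{2\le k<M}s_{a,k}\,g^{(k-1)}(ak_F)+O(\epsilon^M).
\end{equation}
For the ground state this is the midpoint Euler--Maclaurin formula. In general, at most $\epsilon/h$ of the points $hn_j$ are displaced, and they lie within $\epsilon$ of $\pm k_F$ before and after the displacement. Taylor's formula at $\pm k_F$ then gives the remaining terms.

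\medskip

Take $g=F\circ X$, and split the integral in~\eqref{eq:EM} at the points $\xi(\pm B)$. We obtain
\begin{equation}\label{eq:split}
h\sum_jF(\tilde x_j)=\int_{-B}^BF\xi'\,dx-\sum_aaF(aB)(\xi-\xi_0)(aB)+\sum_a\Lambda_a+O(\epsilon^M),
\end{equation}
where
$$
\Lambda_a:=a\bigg(\int_{\xi(aB)}^{ak_F}\big(F(X(y))-F(aB)\big)\,dy+\sum_{2\le k<M}s_{a,k}(F\circ X)^{(k-1)}(ak_F)\bigg).
$$
Regard $\Lambda_a$ as a smooth function of the finitely many variables $s_{b,k}$, $k<M$. By~\eqref{eq:Taylor} and~\eqref{eq:dPhi}, its Taylor series at $s=0$ agrees with $\sum_kF^{(k+1)}(aB)\frac{\d\Phi}{\d t_{a,k}}(t^*;s)$ in weights less than~$M$. The first equation in~\eqref{eq:fixed point} therefore gives
$$
\Lambda_a=\sum_kw_{a,k}F^{(k+1)}(aB)+O(\epsilon^M).
$$
After an integration by parts, the first two terms on the right-hand side of~\eqref{eq:split} equal
$$
\int_{-B}^BF\rho\,dx-\int_{-B}^BF'\cdot(\xi-\xi_0)\,dx=\int_{-B}^BF\rho\,dx+\sum_{a,k}w_{a,k}\int_{-B}^BF'(x)\,\d_y^k\mcR(x,aB)\,dx.
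$$
Adding these formulas, we get
\begin{equation}\label{eq:sum}
h\sum_jF(\tilde x_j)=\int_{-B}^BF\rho\,dx+\sum_{a,k}w_{a,k}\big((F')^\dr\big)^{(k)}(aB)+O(\epsilon^M).
\end{equation}
The error depends on $F$ only through finitely many derivatives on a fixed compact interval. Since $St_F=\widehat{(F')^\dr}$, the sum on the right-hand side is $\sum_{r<M}\mcE_r(t_F;s)$.

\medskip

\underline{The Bethe equations}. Apply~\eqref{eq:sum} to $F(y)=\theta(x-y)$, for which $(F')^\dr=-\mcR(x,\cdot)$. This gives
$$
x+h\sum_k\theta(x-\tilde x_k)=\xi(x)+O(\epsilon^M),
$$
uniformly for $x$ in compact sets. Putting $x=\tilde x_j$, we see that the $\tilde x_j$ satisfy~\eqref{eq:Bethe} with errors $O(\epsilon^M)$, uniformly in $j$.

\medskip

Let $x_1,\ldots,x_N$ be the exact solution, and choose $j$ for which $x_j-\tilde x_j$ is largest. Then $\theta(x_j-x_k)\ge\theta(\tilde x_j-\tilde x_k)$ for all $k$. Subtracting the $j$-th equations gives $x_j-\tilde x_j\le O(\epsilon^M)$. The smallest difference is treated in the same way, so $\max_j|x_j-\tilde x_j|=O(\epsilon^M)$. Since $hN=2k_F$, we may replace $\tilde x_j$ by $x_j$ in~\eqref{eq:sum}. This proves the first part of the theorem.

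\medskip

\subsection{The levels of the quantum DR hierarchy}

We claim that
\begin{equation}\label{eq:DR trace}
\Tr\Big(q^{\deg}\big(h^{-2}\oG_t\big)^n\Big)=\big(\d_t^n\mcZ^{\mcC\otimes\Xi}\big)(0),\qquad n\ge0.
\end{equation}
Degenerate $E$ to a cycle of rational curves, with the $n$ point conditions on different components. The degeneration formula then expresses $\mcC_{g,n}(\pt,\ldots,\pt)$ as a sum over connected graphs with vertices $1,\ldots,n$; see~\cite[Section~1]{ObP18}. The $i$-th vertex carries the $i$-th marked point and a cycle $\DR_{g_i}(0,m_1,m_2,\ldots)$. An edge is a chain of totally ramified cylinders of some degree $m$ running around the cycle. It contributes a factor $m$, and a factor $q^m$ for each passage over a fixed node.

\medskip

Multiply this formula by $\Xi_{g,n}(t(\psi_1),\ldots,t(\psi_n))$, integrate, and use the splitting axioms for~$\Xi$. Each vertex becomes a coefficient of $h^{-2}\oG_t$. Each edge becomes $h^2m\,\eta^{-1}$, which is the commutator $[p_m,p_{-m}]$, times its power of $q$. These are exactly the connected terms in the Wick expansion of the trace. Closed strands without vertices give $\prod_m(1-q^m)^{-2}$, which is the extra factor in~\eqref{eq:stationary}. This proves~\eqref{eq:DR trace}.

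\medskip

By Proposition~\ref{prop:localization}, the trace of $\oG_t^{\,n}$ in degree $d$ is therefore $\sum_{|\lambda^+|+|\lambda^-|=d}\mcE(t;s)^n$, for every $n\ge0$, with $s$ given by~\eqref{eq:sDR}. Newton's identities now give the characteristic polynomial of $\oG_t$, which proves the second part of the theorem. \qed

\medskip

\section{Proof of Theorem~\ref{thm:main}}\label{sec:trace}

Theorem~\ref{thm:levels} only covers the low-lying states. To take the trace, we need a lower bound for the energy of all the other states.

\subsection{A bound for the excitation energies}

Write an arbitrary state as $n_j=\frac{N+1}{2}-j+\mu_j$, with integers $\mu_1\ge\cdots\ge\mu_N$. Define its \emph{level} by
$$
\ell:=\sum_{j=1}^{N-1}(\mu_j-\mu_{j+1})\min(j,N-j).
$$
Let $H_0$ be the energy of the state $(\emptyset,\emptyset)$, and put $\kappa:=1+2k_FK(0)$.

\begin{lemma}\label{lemma:gap}
The energy of every state is at least $H_0+\kappa^{-2}k_Fh\,\ell$.
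\end{lemma}
\begin{proof}
We allow the $\mu_j$ to be real and weakly decreasing. The left-hand side of~\eqref{eq:Bethe} is the gradient of a uniformly convex function, so the solution is unique and depends smoothly on $\mu$. The function $x+h\sum_k\theta(x-x_k)$ has derivative between $1$ and $\kappa$. Hence
$$
x_j-x_{j+1}\ge h/\kappa.
$$

\medskip

The Jacobian $J$ of the left-hand side of~\eqref{eq:Bethe} is given by
$$
(Jv)_j=v_j+\sum_kK_{jk}(v_j-v_k),\qquad K_{jk}:=hK(x_j-x_k).
$$
It is symmetric, its eigenvalues are at least $1$, and it fixes the constant vectors. So it acts on the quotient of $\mbR^N$ by the constants. In the coordinates $d_l:=v_l-v_{l+1}$, this action has the matrix
$$
\bar J_{jl}=\begin{cases}
1+\sum_{k>j}K_{jk}+\sum_{k\le j}K_{j+1,k},&l=j,\\
\sum_{k>l}(K_{jk}-K_{j+1,k}),&l>j,\\
\sum_{k\le l}(K_{j+1,k}-K_{jk}),&l<j.
\end{cases}
$$
The diagonal entries are at most $\kappa$. The other entries are nonpositive, because $K(x)$ decreases with $|x|$. Thus $A:=\kappa-\bar J$ has nonnegative entries. By the Perron--Frobenius theorem its spectral radius is an eigenvalue, so it is at most $\kappa-1$. Hence $\bar J^{-1}=\sum_{n\ge0}\kappa^{-n-1}A^n\ge\kappa^{-1}\mathrm{Id}$ entrywise. For $v:=J^{-1}x$, we conclude that
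$$
v_j-v_{j+1}\ge h/\kappa^2.
$$

\medskip

Consider $H':=\sum x_j^2-\frac1N(\sum x_j)^2$. It is at most the energy, it depends only on the differences $\mu_j-\mu_{j+1}$, and it equals $H_0$ when they all vanish. We have $\d H'/\d\mu_i=2h\big(v_i-\frac1N\sum_kv_k\big)$. So the derivative of $H'$ with respect to $\mu_j-\mu_{j+1}$ is
$$
\frac{2h}{N}\sum_{i\le j<k}(v_i-v_k)\ge\frac{2h^2}{N\kappa^2}\sum_{i\le j<k}(k-i)=\frac{h^2j(N-j)}{\kappa^2}\ge\frac{k_Fh}{\kappa^2}\min(j,N-j).
$$
Integration proves the lemma.
\end{proof}

\medskip

By Theorem~\ref{thm:levels} and~\eqref{eq:E2}, the eigenvalue of $I^\bullet_{x^2}$ on the state $(\lambda^+,\lambda^-)$ is
\begin{equation}\label{eq:conformal}
v_s\big(|\lambda^+|+|\lambda^-|-\tfrac1{12}\big)+O(h^{-2}\epsilon^3).
\end{equation}
Comparing the states $((1),\emptyset)$ and $(\emptyset,\emptyset)$ and using the lemma, we get $v_s\ge\kappa^{-2}k_F>0$.

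\medskip

\subsection{The trace}

Given a state, put $m:=\mu_{\lceil N/2\rceil}$. Let $\lambda^+$ be the partition formed by the positive numbers $\mu_j-m$, and let $\lambda^-$ be the partition formed by the positive numbers $m-\mu_j$. Then
$$
\ell=|\lambda^+|+|\lambda^-|,\qquad P=h\big(Nm+|\lambda^+|-|\lambda^-|\big).
$$
For given $\lambda^\pm$, at most one value of $m$ has $|P|<k_F$, and this value is $0$ if $\ell<N/2$. So the window $|P|<k_F$ contains at most $e^{C\sqrt\ell}$ states of level $\ell$. For $\ell<N/2$, these are exactly the states $(\lambda^+,\lambda^-)$ of total size $\ell$.

\medskip

By Lemma~\ref{lemma:gap} and~\eqref{eq:conformal} for the ground state, $I^\bullet_{x^2}\ge\kappa^{-2}k_F\ell-C$ on every state. Since $x_j^2\le H$, each $|I^\bullet_{F_i}|$ is bounded by a polynomial in $N$ and $|I^\bullet_{x^2}|$. Therefore the states with $\ell>\log^2N$ contribute $O(N^{-\infty})$ to the trace in~\eqref{eq:main}.

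\medskip

For $\ell\le\log^2N$, we insert the expansions of Theorem~\ref{thm:levels}(1). We have $I^\bullet_x=|\lambda^+|-|\lambda^-|$ exactly. By~\eqref{eq:conformal}, the exponential in~\eqref{eq:main} equals
$$
|q|^{-1/12}\,q^{|\lambda^+|}\,\bar q^{\,|\lambda^-|}\exp\big(O(h(1+\ell)^3)\big),\qquad q=e^{2\pi i\tau}.
$$
The argument of the last factor tends to zero uniformly, so we may expand this factor to any finite order in $h$. All the coefficients and the remainder are bounded by polynomials in $\ell$, and these are summable against $|q|^\ell e^{C\sqrt\ell}$. In each coefficient, the sum can then be extended to all pairs of partitions with an error $O(N^{-\infty})$. We conclude that the trace has the asymptotic expansion
$$
\sum_{\lambda^+,\lambda^-}e^{2\pi i\tau_1(|\lambda^+|-|\lambda^-|)}\prod_{i=1}^n\frac{\mcE(t_{F_i};s)}{h^2}\cdot\exp\Big(-\frac{2\pi\tau_2}{v_sh^2}\mcE(t_{x^2};s)\Big),
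$$
with $s$ given by~\eqref{eq:sLL}, and that the sum converges absolutely in each order in $h$. By Proposition~\ref{prop:localization} and the linearity of $\mcE$ in $t$, this is the right-hand side of~\eqref{eq:main}.

\medskip

Finally, let $n=0$. The leading term is $|q|^{-1/12}\prod_m|1-q^m|^{-2}$. Only even powers of $h$ occur, because this is true for $\mcZ^\Omega$. The coefficient of $h^{2g-2}$ in the logarithm, for $g\ge2$, is a linear combination of joint cumulants of polynomials $\mcE_{k_1},\ldots,\mcE_{k_r}$, evaluated at $t_{x^2}$ and $h=1$. Here $k_i\ge3$ and $\sum(k_i-2)=2g-2$. The cumulant is taken with the weights $q^{|\lambda^+|}\bar q^{\,|\lambda^-|}$ and comes with the factor $\tau_2^r$. By the Bloch--Okounkov theorem~\cite{BO00}, the normalized average with the weights $q^{|\lambda|}$ of a polynomial of weight $k$ in $Q_2,Q_3,\ldots$ is a quasimodular form of weight $k$. Since $r\le2g-2$ and $\sum k_i=2g-2+2r$, this proves~\eqref{eq:free energy} and the theorem. \qed

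\medskip

\begin{remark}
We only used that $K$ is even, positive and nonincreasing on $(0,\infty)$, that it has bounded derivatives of all orders, and that $\int_\mbR K\le1$. So both theorems hold for the Bethe equations~\eqref{eq:Bethe} with any such kernel, if the trace is read as a sum over their solutions.
\end{remark}

\medskip

\end{document}
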